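\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hx}{\mathcal{H}_x}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\title{The strip of time analyticity of the flow map for finite-energy solutions of the Camassa-Holm equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
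\maketitle

\begin{abstract}
Glass and Sueur proved in \cite{GS} that the Lagrangian flow of a Lipschitz solution of the periodic Camassa-Holm equation is analytic in time before wave breaking, and asked whether this extends to conservative $H^1$ solutions. We show that it does, and we find the optimal width of analyticity. For every $u_0\in H^1(\T)$ the flow is holomorphic in the strip $|\Im t|<\kappa_1/\|u_0\|_{H^1}$, where $\kappa_1=2.792\ldots$ is an explicit elliptic integral. The strip can be widened if and only if $u_0$ is not an antisymmetric peakon-antipeakon pair. The velocity of each particle is meromorphic in the whole complex plane.

For the equation associated with the $H^l$ inner product, $l\geq2$, the flow is holomorphic in a strip $|\Im t|<\kappa_l/\|u_0\|_{H^l}$ for every $u_0\in H^l(\T)$, but meromorphic continuation fails. For all $l$, additional regularity of the data propagates in the same strip, and the flow depends analytically on the data.
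\end{abstract}

\section{Introduction}

This paper deals with the Camassa-Holm equation on the torus $\T=\R/\Z$:
\begin{equation}\label{CH}
\left\{\begin{array}{l}
\partial_t u+u\partial_xu+\partial_x(1-\partial_x^2)^{-1}\big(u^2+\frac12(\partial_xu)^2\big)=0,\\
u(0,x)=u_0(x).
\end{array}\right.
\end{equation}
It goes back to Fuchssteiner and Fokas \cite{FF} and to Camassa and Holm \cite{CH}. Three of its features matter here:
\begin{itemize}
\item smooth solutions conserve the $H^1$ norm, but their slope may blow up in finite time \cite{CE};
\item it has a Lax pair;
\item it has peaked solutions, which are combinations of translates of the periodic Green function $G$ of $1-\partial_x^2$, see \cite{CH,BSS}.
\end{itemize}
Throughout, initial data are real valued and not identically zero, and we write
\[
\|u\|_{H^l}^2:=\sum_{j=0}^l\int_\T|\partial_x^ju|^2\,dx,\qquad \Sigma_h:=\{t\in\C\ :\ |\Im t|<h\}.
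\]

De Lellis, Kappeler and Topalov \cite{DKT} solved \eqref{CH} locally in time for Lipschitz data. For data in $H^1$, global conservative solutions were built by Bressan and Constantin \cite{BC} on the line and by Holden and Raynaud \cite{HR} on the torus. These constructions come with a flow map $\xi$, which satisfies $\xi(t,x+1)=\xi(t,x)+1$ and
\begin{equation}\label{flow}
\partial_t\xi(t,x)=u(t,\xi(t,x)),\qquad \xi(0,x)=x .
\end{equation}
When $u$ is not Lipschitz, \eqref{flow} may have several solutions. The flow is then the one selected by the conservative theory; we recall it in Proposition \ref{PropLag}.

Our starting point is the following result of Glass and Sueur.

\begin{Theorem}[\cite{GS}]\label{ThGS}
Let $u_0\in W^{1,\infty}(\T)$ and let $(-T,T)$ be the interval of existence given by \cite{DKT}. Then $\xi-\Id$ is real analytic from $(-T,T)$ to $W^{1,\infty}(\T)$.
\end{Theorem}

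In \cite[Section 3]{GS} they observe that the crests of a peakon and an antipeakon move analytically through a conservative collision, and they ask whether Theorem \ref{ThGS} holds in the conservative $H^1$ theory. We answer this question in an optimal quantitative form. Let
\begin{equation}\label{kappa}
\kappa_1:=\int_0^\pi\Big(\frac{\sinh(1/2)}{\cosh(1/2)-\cos\theta}\Big)^{1/2}d\theta=2.792\ldots
\end{equation}
We call \emph{antisymmetric pair} a function of the form
\begin{equation}\label{pair}
u_0=c\,\big(G(\cdot-x_1)-G(\cdot-x_2)\big),\qquad c\in\R\setminus\{0\},\quad x_1<x_2<x_1+1 .
\end{equation}

\begin{Theorem}\label{Th1}
Let $u_0\in H^1(\T)$, let $\xi$ be the flow of the global conservative solution of \eqref{CH}, and let $h:=\kappa_1/\|u_0\|_{H^1}$.
\begin{enumerate}[(i)]
\item The map $\xi-\Id$ extends to a holomorphic function from $\Sigma_h$ to $W^{1,1}(\T)$.
\item It extends holomorphically to $\Sigma_{h'}$ for some $h'>h$ if and only if $u_0$ is not an antisymmetric pair. In particular the constant $\kappa_1$ is optimal.
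\item For every $x$, the functions $e^{\xi(\cdot,x)}$ and $\partial_t\xi(\cdot,x)$ extend meromorphically to $\C$.
\end{enumerate}
\end{Theorem}

Here and below, function spaces are complexified when the time is complex.

The main theorem of \cite{GS} concerns, more generally, the geodesic equation of the right-invariant $H^l$ metric on the diffeomorphisms of $\T$, for an integer $l\geq1$:
\begin{equation}\label{CHl}
\partial_tu+u\partial_xu=A^{-1}C(u),
\end{equation}
where
\[
A:=\sum_{j=0}^l(-1)^j\partial_x^{2j},\qquad C(u):=A(u\partial_xu)-uA\partial_xu-2(\partial_xu)Au .
\]
For $l=1$ this is \eqref{CH}. According to \cite[Theorem 4]{GS}, if $u_0\in W^{2l-1,\infty}(\T)$ then the flow is analytic, locally in time, with values in that space. The radius of analyticity obtained there is controlled by the $W^{2l-1,\infty}$ norm of the solution. For $l\geq2$, smooth solutions are known to be global (Escher and Kolev \cite{EK}), and so are the geodesics issued from $u_0\in H^l(\T)$ (Bruveris and Vialard \cite{BV}). These geodesics are the flows that we consider; their construction is included in Section \ref{SecHigh}.

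We show that the energy alone controls the analyticity, for all times. For an integer $k\geq1$ and $2\leq p\leq\infty$ we set
\[
X^{k,p}:=W^{k,p}(\T)\ \text{ if }k\geq2,\qquad X^{1,p}:=W^{1,p/2}(\T).
\]

\begin{Theorem}\label{Thl}
For each $l\geq1$ there is $\kappa_l>0$, given by \eqref{kappa} when $l=1$, with the following property. Let $k\geq l$, $2\leq p\leq\infty$, $u_0\in W^{k,p}(\T)$ and $h:=\kappa_l/\|u_0\|_{H^l}$, and let $\xi$ be the flow of \eqref{CHl}. Then $\xi-\Id$ extends to a holomorphic function from $\Sigma_h$ to $X^{k,p}$. Moreover, for every $h'\in(0,h)$ there is $C=C(u_0,h')$ such that
\begin{equation}\label{Cauchy}
\sup_{t\in\R}\|\partial_t^{n+1}\xi(t)\|_{L^\infty}\leq C\,n!\,(h')^{-n}\qquad\text{for all }n\in\N .
\end{equation}
\end{Theorem}

\begin{Corollary}\label{Cor}
The map $(t,u_0)\mapsto\xi(t)-\Id$ is real analytic from the open set
\[
\big\{(t,u_0)\in\C\times W^{k,p}(\T;\R)\ :\ |\Im t|\,\|u_0\|_{H^l}<\kappa_l\big\}
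\]
to $X^{k,p}$, for the norm topologies.
\end{Corollary}

Let us comment on these statements.
\begin{itemize}
\item The choice $(k,p)=(l,2)$ is the energy space. The choice $(k,p)=(2l-1,\infty)$ makes \cite[Theorem 4]{GS} global in time, with a radius which does not depend on the $W^{2l-1,\infty}$ norm. The exponent $p/2$ in $X^{1,p}$ cannot be improved, and $\kappa_1$ remains optimal among $C^\infty$ data; see Remarks \ref{RemSpace} and \ref{RemSmooth}. For $l\geq2$ the order $1/\|u_0\|_{H^l}$ is optimal (Section \ref{SecConcl}), but we do not determine the best constant.
\item Kappeler, Loubet and Topalov \cite{KLT} proved that the Lagrangian vector field is analytic in $H^k$ for $k\geq2l+2$. We follow this point of view rather than the commutator estimates of \cite{GS}. For $l=1$ we use the unknown $\sqrt{\partial_x\xi}$, with which Lee \cite{Lee}, after an idea of Lenells, proved that the conservative flow keeps the $C^k$ regularity in space of its datum. Analyticity near the real axis follows quickly from this formulation. The main issue is the exact width.
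\item On the line and for decaying data, McKean \cite{McKean} expressed the flow through Fredholm determinants. Li \cite{Li} integrated it by factorizing $e^{tL}$, where $L$ is a Lax operator, as Symes \cite{Symes} did for the Toda lattice. Lemma \ref{LemFormula} below is a periodic, finite-energy form of this idea. The link between complex singularities of Lax equations and Toeplitz operators is used in \cite{dS}. To invert our Toeplitz operators we make their symbol sectorial by means of an analytic factor, as in the Widom-Devinatz criterion (see \cite{BS}). The optimal constant comes from building this factor out of the Lax operator itself.
\end{itemize}

\section{Proof of Theorem \ref{Th1}}\label{SecOne}

In this section we prove Theorem \ref{Th1}, together with the case $l=1$ of Theorem \ref{Thl} and of Corollary \ref{Cor}. For functions of $(t,x)$, a dot stands for $\partial_t$ and a prime for $\partial_x$.

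\subsection{Preliminary material}

The first two paragraphs apply to every $l\geq1$.

\step{Holomorphic differential equations.} Let $\Phi$ be a holomorphic vector field on an open subset $U$ of a complex Banach space. We will use the following classical fact, which is the analytic dependence on data and parameters for $dY/ds=t\,\Phi(Y)$, $s\in[0,1]$.
\begin{itemize}
\item[(F)] The set of $(t,Y_0)\in\C\times U$ for which the solution of $\dot Y=\Phi(Y)$, $Y(0)=Y_0$, can be continued along the segment $[0,t]$ is open. On this set $Y(t)$ is a holomorphic function of $(t,Y_0)$.
\end{itemize}

\step{The Green function.} We have $A=\mathsf A(\partial_x)$ with $\mathsf A(X):=\sum_{j=0}^l(-X^2)^j$. This polynomial has $2l$ simple roots $\mu$, all of modulus one. By partial fractions, the periodic Green function $G$ of $A$ coincides on $[0,1]$ with the entire function
\begin{equation}\label{K}
K(y):=\sum_\mu\frac{e^{\mu y}}{\mathsf A'(\mu)(1-e^\mu)} .
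\end{equation}
The numbers $\epsilon_n:=K^{(n)}(0)-K^{(n)}(1)=\sum_\mu\mu^n/\mathsf A'(\mu)$ vanish for $n\leq2l-2$, and $\epsilon_{2l-1}=(-1)^l$. For complex valued $\xi\in\Id+W^{1,1}(\T)$ and $g\in L^1(\T)$ we set
\[
I_ng(x):=\int_{x-1}^xK^{(n)}\big(\xi(x)-\xi(y)\big)\,g(y)\,dy .
\]
This function is periodic, and it is a linear combination of the functions $e^{\mu\xi(x)}\int_{x-1}^xe^{-\mu\xi}g$. Hence $(\xi-\Id,g)\mapsto I_ng$ is holomorphic from $W^{1,1}\times L^1$ to $W^{1,1}$ and bounded on bounded sets. Since $\xi(x)-\xi(x-1)=1$,
\begin{equation}\label{dI}
(I_ng)'=\xi'\,I_{n+1}g+\epsilon_n\,g .
\end{equation}

\step{Rewriting the equation.} For the rest of this section $l=1$, so that
\[
K(y)=\frac{\cosh(y-1/2)}{2\sinh(1/2)},
\]
and we write $E:=\|u_0\|_{H^1}^2$. We consider the system
\begin{equation}\label{Sys}
\left\{\begin{array}{l}
\dot\xi=v,\qquad\dot v=-Q,\qquad\dot\rho=\sigma,\qquad\dot\sigma=\frac12(v^2-P)\rho,\\[2pt]
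(\xi,v,\rho,\sigma)|_{t=0}=(\Id,u_0,1,\frac12u_0'),
\end{array}\right.
\end{equation}
where $g:=v^2\rho^2+2\sigma^2$, $P:=I_0g$ and $Q:=I_1g$. By \eqref{dI} we have $P'=\xi'Q$ and $Q'=\xi'P-g$. It follows that, in the unknowns $(\xi-\Id,v,\rho,\sigma)$, the vector field of \eqref{Sys} is holomorphic on each of the spaces
\[
\mathcal E^{k,p}:=X^{k,p}\times X^{k,p}\times W^{k-1,p}(\T)\times W^{k-1,p}(\T).
\]
The next statement is essentially known \cite{HR,GHR,Lee}. Its short proof is in the Appendix.

\begin{Proposition}\label{PropLag}
For $u_0\in H^1(\T)$ the system \eqref{Sys} has a unique solution in $\mathcal E^{1,2}$, defined for all real $t$. It satisfies
\begin{equation}\label{Constr}
\xi'=\rho^2,\qquad v'=2\rho\sigma,\qquad P'=\rho^2Q,\qquad Q'=\rho^2P-g .
\end{equation}
The conservative solution of \eqref{CH} is given by $u(t,\xi(t,x))=v(t,x)$, and $\xi$ is its flow.
\end{Proposition}

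Since $K(1-y)=K(y)$, the solution of \eqref{Sys} with the reflected datum $\check u_0(x):=-u_0(-x)$ is
\begin{equation}\label{Refl}
(\check\xi,\check v,\check\rho,\check\sigma)(t,x)=(-\xi,-v,\rho,\sigma)(t,-x).
\end{equation}

\step{A Lax equation.} For real $t$ and $x$ we define
\[
a:=\rho\,e^{-\xi/2},\qquad b:=\big(\tfrac12v\rho-\sigma\big)e^{\xi/2},\qquad R:=\tfrac12(P-Q)-\tfrac14v^2 .
\]
From \eqref{Constr} we get $(e^{-\xi})'=-a^2$ and $(e^\xi R)'=e^\xi(\frac12g-\frac14v^2\rho^2-v\rho\sigma)=b^2$. From \eqref{Sys} we get $\dot a=(\sigma-\frac12v\rho)e^{-\xi/2}$ and $\dot b=R\rho\,e^{\xi/2}$. Therefore
\begin{equation}\label{ab}
\int_x^\infty a^2=e^{-\xi},\qquad\int_{-\infty}^xb^2=e^\xi R,\qquad\dot a=-b\int_x^\infty a^2,\qquad\dot b=a\int_{-\infty}^xb^2 .
\end{equation}
Moreover
\begin{equation}\label{quasi}
a(t,x+1)=r\,a(t,x),\qquad b(t,x-1)=r\,b(t,x),\qquad\text{where } r:=e^{-1/2}.
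\end{equation}
We work in $L^2(\R)$, whose inner product is taken linear in the first argument. We introduce the operators
\[
N(t)f(x):=a(t,x)\int_{-\infty}^xb(t,y)f(y)\,dy,\qquad L(t):=N(t)+N(t)^*,\qquad Sf(x):=f(x-1).
\]
By \eqref{quasi}, $N$ and $L$ commute with the unitary operator $S$. Also, the block of $N$ from $L^2(j,j+1)$ to $L^2(i,i+1)$ has norm at most $r^{|i-j|}\|a\|_{L^2(0,1)}\|b\|_{L^2(0,1)}$. Thus $\|N\|\leq C\|a\|_{L^2(0,1)}\|b\|_{L^2(0,1)}$ and, by bilinearity, $N$ is $C^1$ in $t$ for the operator norm.

Let $\Hx:=L^2(x,\infty)$, let $\chi_x$ be the orthogonal projection of $L^2(\R)$ onto $\Hx$, and let $a_x(t):=\chi_xa(t,\cdot)$ denote the restriction of $a(t,\cdot)$ to $(x,\infty)$, which belongs to $\Hx$. We note that
\begin{equation}\label{rankone}
L(t)f(y)=\langle f,a_x(t)\rangle\,b(t,y)\qquad\text{for }f\in\Hx\text{ and }y<x .
\end{equation}
For $s,x\in\R$ and $t\in\C$ we define the Toeplitz operator
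\[
T_{s,x}(t):=\chi_x\,e^{tL(s)}\big|_{\Hx}.
\]
It is an entire function of $t$.

\begin{Lemma}\label{LemFormula}
For real $s,t,x$, the operator $T:=T_{s,x}(t)$ is invertible and
\begin{align}
e^{-\xi(s+t,x)}&=\big\langle T^{-1}a_x(s),a_x(s)\big\rangle,\label{F1}\\
(e^{-\xi}R)(s+t,x)&=\big\langle T^{-1}(\ddot T-\dot TT^{-1}\dot T)T^{-1}a_x(s),a_x(s)\big\rangle.\label{F2}
\end{align}
Moreover $L(s)$ is conjugate to $L(0)$ by an invertible operator which commutes with $S$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{LemFormula}]
{\bf 1.} For $y<x$, the kernel of $NN^*-N^*N$ is
\[
a(x)a(y)\int_{-\infty}^yb^2-b(x)b(y)\int_x^\infty a^2 .
\]
By \eqref{ab} this is $a(x)\dot b(y)+\dot a(x)b(y)$, which is the kernel of $\dot L$. Both kernels are symmetric, so
\[
\dot L=[N,N^*]=[N,L].
\]
Let $V(t)$ solve $\dot V=N(s+t)V$ with $V(0)=I$. It is invertible and commutes with $S$, and the Lax equation gives $L(s+t)V=VL(s)$. This proves the last assertion. Next,
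\[
\frac d{dt}(V^*V)=V^*L(s+t)V=V^*V\,L(s),
\]
so that $V^*V=e^{tL(s)}$, and $V^*L(s+t)^nV=e^{tL(s)}L(s)^n$ for every $n$.

\step{2.} The operator $N$ preserves $\Hx$, hence so do $V$ and $V^{-1}$. Let $W$ be the restriction of $V$ to $\Hx$, which is an invertible operator of $\Hx$. By Step 1,
\begin{equation}\label{Tn}
\partial_t^nT=W^*\chi_xL(s+t)^nW\qquad(n\geq0).
\end{equation}
In particular $T=W^*W$ is invertible. For $f\in\Hx$, Fubini's theorem and \eqref{ab} give
\[
\langle Nf,a_x\rangle=\int_x^\infty f(y)b(y)\Big(\int_y^\infty a^2\Big)dy=-\langle f,\dot a_x\rangle .
\]
Thus $\langle W(t)f,a_x(s+t)\rangle$ does not depend on $t$. This means that
\begin{equation}\label{aW}
a_x(s+t)=(W^*)^{-1}a_x(s)=WT^{-1}a_x(s).
\end{equation}
Taking squared norms and using \eqref{ab}, we obtain \eqref{F1}.

\step{3.} By \eqref{rankone} and \eqref{ab} we have, at time $s+t$,
\[
e^{-\xi}R=\|(1-\chi_x)La_x\|^2=\big\langle\big(\chi_xL^2-(\chi_xL)^2\big)a_x,a_x\big\rangle .
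\]
By \eqref{Tn}, $W^*\big(\chi_xL^2-(\chi_xL)^2\big)W=\ddot T-\dot TT^{-1}\dot T$. Together with \eqref{aW} this gives \eqref{F2}.
\end{proof}

\step{Floquet decomposition.} The kernel of $L(0)$ is $e^{-|x-y|/2}w(\min(x,y))$, where $w:=\frac12(u_0-u_0')$. The map $f\mapsto\sum_{n\in\Z}f(\cdot+n)e^{in\theta}$ is unitary from $L^2(\R)$ onto $L^2\big((0,2\pi),\frac{d\theta}{2\pi};L^2(0,1)\big)$. It turns $S$ into the multiplication by $z:=e^{i\theta}$. It turns $L(0)$ into the multiplication by the self-adjoint operator $\widehat L_\theta$ of $L^2(0,1)$ whose kernel is $\sum_nL(0)(x+n,y)z^n$, that is,
\begin{equation}\label{fibre}
\widehat L_\theta(x,y)=\frac{e^{-(x-y)/2}\,w(y)}{1-rz}+\frac{r\bar z\,e^{(x-y)/2}\,w(x)}{1-r\bar z}\qquad\text{for }0<y<x<1 .
\end{equation}
This is a Hilbert-Schmidt operator which depends continuously on $\theta$. Let $\lambda_-(\theta)\leq0\leq\lambda_+(\theta)$ be the minimum and the maximum of its spectrum, and let $\omega:=\lambda_+-\lambda_-$. These are continuous periodic functions. We also need the Poisson kernel of the unit disc at the point $r$, and the associated probability measure on $(0,2\pi)$:
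\[
\Pi(\theta):=\frac{1-r^2}{|1-rz|^2}=\frac{\sinh(1/2)}{\cosh(1/2)-\cos\theta},\qquad d\nu:=\Pi\,\frac{d\theta}{2\pi}.
\]

\begin{Lemma}\label{LemWidth}
The function $\omega$ is positive, and
\[
h_*(u_0):=\pi\int\frac{d\nu}{\omega}\ \geq\ \frac{\kappa_1}{\sqrt E}.
\]
The inequality is strict if $u_0$ is not an antisymmetric pair.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{LemWidth}]
{\bf 1.} Let $\bar u:=\int_\T u_0$, so that $\int_\T w=\bar u/2$ and $\int_\T w^2=E/4$. Integrating over $0<y<x<1$ we find
\[
\iint\big(e^{-(x-y)}w(y)^2+r^2e^{x-y}w(x)^2\big)=(1-r^2)\frac E4,\qquad\iint w(x)w(y)=\frac{\bar u^2}8 .
\]
From $\Pi=\sum_nr^{|n|}z^n$ we get
\[
2\Re\frac{rz}{(1-rz)^2}=\sum_n|n|\,r^{|n|}z^n=\Pi\,(\Pi-\gamma),\qquad\text{where }\gamma:=\frac{1+r^2}{1-r^2}=\int\Pi\,d\nu .
\]
Expanding the squared modulus of \eqref{fibre}, we obtain
\begin{equation}\label{HS}
\omega^2\leq2(\lambda_+^2+\lambda_-^2)\leq2\|\widehat L_\theta\|_{\HS}^2=\Pi\,\Big(E+\frac{\bar u^2}2(\Pi-\gamma)\Big).
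\end{equation}
We have $\gamma-\Pi\leq1/\sinh(1/2)<2$ and $\bar u^2\leq E$, so the right hand side is positive. Hence $\widehat L_\theta\neq0$ and $\omega>0$.

\step{2.} We use \eqref{HS}, the convexity inequality $(E+e)^{-1/2}\geq E^{-1/2}-\frac12E^{-3/2}e$ for $e>-E$, and the identity $\int(\Pi-\gamma)\,d\nu=0$. They give
\[
h_*(u_0)\geq\frac\pi{\sqrt E}\int\Pi^{-1/2}d\nu+\frac{\pi\bar u^2}{4E^{3/2}}\int\big(\gamma^{-1/2}-\Pi^{-1/2}\big)(\Pi-\gamma)\,d\nu .
\]
The first term equals $\kappa_1/\sqrt E$. The last integral is positive, because its two factors have the same sign.

\step{3.} Assume that $h_*(u_0)=\kappa_1/\sqrt E$. Then $\bar u=0$, and by continuity equality holds in \eqref{HS} for every $\theta$. In particular $\widehat L_0$ has rank at most two. Now $\widehat L_0=Jw+wJ^*$, where $J:=(\frac12+\partial_x)^{-1}$ on $\T$. So for $\varphi\in C^\infty(\T)$,
\[
(\tfrac12+\partial_x)\,\widehat L_0\,(\tfrac12-\partial_x)\varphi=(w+w')\varphi=\tfrac12m\varphi,\qquad\text{where }m:=u_0-u_0'' .
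\]
Hence the distributions $m\varphi$ span a space of dimension at most two, and the support of $m$ has at most two points. Since $m\in H^{-1}(\T)$, it is a combination of Dirac masses. Its total mass is $\bar u=0$, so $u_0$ is of the form \eqref{pair}.
\end{proof}

\subsection{Core of the proof}

The key point is the following invertibility result.

\begin{Proposition}\label{PropInv}
If $|\Im t|<h_*(u_0)$, then $T_{s,x}(t)$ is invertible for all $s,x\in\R$. The norm of its inverse is bounded uniformly for $(s,x)\in\R^2$ and $t$ in a compact subset of this strip.
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{PropInv}]
The idea is that the complex time $t$ may be replaced by a polynomial $\tau(S)$ in the shift, provided that $\tau(r)=t$. Its imaginary part can then be distributed among the Floquet fibres in the best way.

\step{1.} Let $\varepsilon:=\Im t/h_*(u_0)\in(-1,1)$, and define the continuous periodic functions
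\[
\phi_0:=\frac{\varepsilon\pi}\omega,\qquad\psi_0:=-\phi_0\,\frac{\lambda_++\lambda_-}2 .
\]
Then $\int\phi_0\,d\nu=\Im t$, and $\|\phi_0(\theta)\widehat L_\theta+\psi_0(\theta)\|=|\varepsilon|\pi/2$ for every $\theta$. We approximate $\phi_0$ and $\psi_0$ uniformly by real trigonometric polynomials, and correct the first one by a small constant. This gives $\phi$ and $\psi$ such that
\begin{equation}\label{sector}
\int\phi\,d\nu=\Im t,\qquad\alpha:=\max_\theta\|\phi(\theta)\widehat L_\theta+\psi(\theta)\|<\frac\pi2 .
\end{equation}
There are complex polynomials $\tau$ and $\beta$ with $\Im\tau(e^{i\theta})=\phi(\theta)$ and $\Im\beta(e^{i\theta})=\psi(\theta)$. By Poisson's formula $\Im\tau(r)=\Im t$. Adding a real constant to $\tau$, we may assume that $\tau(r)=t$.

\step{2.} We set
\[
Z:=\tau(S)L(s)+\beta(S),\qquad M:=Z-tL(s).
\]
The shift $S$ preserves $\Hx$. By \eqref{rankone} and \eqref{quasi}, so does $(S-r)L(s)$. Since $\tau(X)-t$ is divisible by $X-r$, the operator $M$ preserves $\Hx$. Therefore $e^M$ restricts to an invertible operator of $\Hx$. As $M$ commutes with $L(s)$,
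\begin{equation}\label{factor}
T_{s,x}(t)\,e^M\big|_{\Hx}=\chi_x\,e^Z\big|_{\Hx}.
\end{equation}

\step{3.} The operator $Z$ is normal. By the last assertion of Lemma \ref{LemFormula}, the self-adjoint operators $L(s)$ and $\Im Z=(\Im\tau(S))L(s)+\Im\beta(S)$ are conjugate to their values at $s=0$. Their norms are thus independent of $s$. In particular $\|\Im Z\|=\alpha$ by \eqref{sector}, and $\|Z\|,\|M\|\leq C$ with $C$ independent of $s$. By the spectral theorem,
\[
\Re e^Z=e^{\Re Z}\cos(\Im Z)\geq e^{-C}\cos\alpha>0 .
\]
The Lax-Milgram lemma shows that the right hand side of \eqref{factor} is invertible. So $T_{s,x}(t)$ is invertible, and $\|T_{s,x}(t)^{-1}\|\leq e^{2C}/\cos\alpha$.

Finally, $\|L(s)\|$ being constant, the maps $t\mapsto T_{s,x}(t)$ are equicontinuous. A Neumann series then gives a bound, uniform in $(s,x)$, in a neighborhood of each point of the strip.
\end{proof}

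\begin{proof}[End of the proof of Theorem \ref{Th1}]
Let $h_0:=\min(h_*(u_0),h_*(\check u_0))$. The reflection preserves the energy and the set of antisymmetric pairs. By Lemma \ref{LemWidth} we have $h_0\geq h$, and $h_0>h$ if $u_0$ is not an antisymmetric pair.

\step{1. Extension of the trajectories.} By Proposition \ref{PropInv}, formulas \eqref{F1} and \eqref{F2} with $s=0$ extend $e^{-\xi(\cdot,x)}$ and $(e^{-\xi}R)(\cdot,x)$ holomorphically to $\Sigma_{h_0}$, for each $x$. By \eqref{Refl}, the same is true of $e^{\xi(\cdot,x)}=e^{-\check\xi(\cdot,-x)}$. The extensions of $e^{-\xi}$ and $e^\xi$ have product $1$, so they do not vanish, and $\xi(\cdot,x)$ itself extends to $\Sigma_{h_0}$.

By analytic continuation, \eqref{F1} and its reflected version hold for all $s\in\R$ and $t\in\Sigma_{h_0}$. Let $\Delta:=\xi(s+t,x)-\xi(s,x)$. Since $\|a_x(s)\|^2=e^{-\xi(s,x)}$, Proposition \ref{PropInv} bounds $e^{\pm\Delta}$ uniformly in $(s,x)$ and locally uniformly in $t$. By Cauchy's estimates, the same holds for $v(s+t,x)=e^{-\Delta}\partial_te^\Delta$. Hence $v$ is bounded on $\Sigma_{h'}\times\R$ for every $h'<h_0$. This yields \eqref{Cauchy}.

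It follows that the functions
\[
\xi-\Id,\qquad v,\qquad Q=-\dot v,\qquad P=2R+Q+\tfrac12v^2
\]
are holomorphic in $t\in\Sigma_{h_0}$, and bounded uniformly in $x$ on compact subsets of $\Sigma_{h_0}$. By Cauchy's estimates they are holomorphic with values in the space of bounded functions of $x$. For real $t$ they belong to the closed subspace $C(\T)$. By the identity theorem, they belong to it for all $t\in\Sigma_{h_0}$.

\step{2. Regularity in space.} Let $u_0\in W^{k,p}(\T)$. We consider the linear problem
\begin{equation}\label{lin}
\ddot\rho=\tfrac12(v^2-P)\rho,\qquad\rho(0)=1,\quad\dot\rho(0)=\tfrac12u_0' .
\end{equation}
The strip is simply connected, so this problem has a holomorphic solution $\rho:\Sigma_{h_0}\to L^p(\T)$. We put $\sigma:=\dot\rho$. The identities \eqref{Constr} extend to $\Sigma_{h_0}$ in the sense of distributions. They show that $\xi-\Id$, $v$, $P$ and $Q$ are holomorphic with values in $W^{1,p/2}$. This settles the case $k=1$.

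If $k\geq2$, then $u_0\in W^{1,\infty}$, so these four functions are holomorphic with values in $W^{1,\infty}\subset W^{1,p}$. Assume that they are holomorphic with values in the algebra $W^{j,p}$, where $1\leq j\leq k-1$. Then so are $\rho$ and $\sigma$ by \eqref{lin}, and \eqref{Constr} allows us to replace $j$ by $j+1$.

In all cases, $(\xi-\Id,v,\rho,\sigma)$ is holomorphic from $\Sigma_{h_0}$ to $\mathcal E^{k,p}$. It solves \eqref{Sys} on the real axis, hence in the whole strip. This proves (i), the ``if'' part of (ii), and Theorem \ref{Thl} for $l=1$. Since the strip is convex, Corollary \ref{Cor} for $l=1$ follows from (F) in $\mathcal E^{k,p}$.

\step{3. Antisymmetric pairs.} Let $u_0$ be given by \eqref{pair}. For small $t$, $\rho$ is uniformly close to $1$, and $u$ is the unique Lipschitz solution of \cite{DKT}. It is therefore the periodic two-peakon solution (see \cite{BSS}), whose crests move with the flow and whose amplitudes have a constant sum:
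\[
u(t,\cdot)=c(t)\big(G(\cdot-\xi(t,x_1))-G(\cdot-\xi(t,x_2))\big).
\]
Let $\eta(t):=\xi(t,x_2)-\xi(t,x_1)-\frac12$ and $d:=K(0)-K(\eta+\frac12)$. Then $\dot\eta=-2cd\neq0$ and $E=2c^2d$. Eliminating $c$ and differentiating, we obtain
\begin{equation}\label{pend}
\dot\eta^2=E\,\frac{\cosh(1/2)-\cosh\eta}{\sinh(1/2)},\qquad\ddot\eta=-\frac{E\sinh\eta}{2\sinh(1/2)} .
\end{equation}

Assume that $\eta$ is holomorphic in $\Sigma_{h'}$ for some $h'>h$. Then \eqref{pend} holds in $\Sigma_{h'}$. On the real axis $\eta$ oscillates in a potential well centered at $0$, so there is $t_0\in\R$ with $\eta(t_0)=0$ and $\dot\eta(t_0)>0$.

We first move vertically. By the second equation in \eqref{pend}, the function $\vartheta(s):=-i\eta(t_0+is)$ solves a real second order equation with real data, so it is real. By the first equation,
\[
\frac{d\vartheta}{ds}=\Big(\frac E{\Pi(\vartheta)}\Big)^{1/2}.
\]
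In view of \eqref{kappa}, it reaches the value $\pi$ exactly at $s=\kappa_1/\sqrt E=h$.

We then move horizontally. The function $\zeta(s):=\eta(t_0+ih+s)-i\pi$ is defined for all $s\in\R$. It is real for the same reason, and
\[
\frac{d\zeta}{ds}=\Big(E\,\frac{\cosh(1/2)+\cosh\zeta}{\sinh(1/2)}\Big)^{1/2}.
\]
The solutions of this equation blow up at a finite $s$. This contradiction completes the proof of (ii).

\step{4. Meromorphic continuation.} Let $L:=L(0)$. By \eqref{rankone}, $L$ differs from $\chi_xL\chi_x+(1-\chi_x)L(1-\chi_x)$ by an operator of rank at most two. By Duhamel's formula, $T_{0,x}(t)$ is a compact perturbation of the invertible operator $e^{t\chi_xL\chi_x}|_{\Hx}$, for every $t\in\C$. Since $T_{0,x}(0)=I$, the analytic Fredholm theorem shows that $T_{0,x}(t)$ is invertible outside a discrete subset of $\C$, with a meromorphic inverse. By \eqref{F1}, $e^{-\xi(\cdot,x)}$ is meromorphic in $\C$. So are its reciprocal and its logarithmic derivative, which proves (iii).
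\end{proof}

\begin{Remark}\label{RemSpace}
By \eqref{lin} we have $\rho=\rho_1+\frac12\rho_2u_0'$, where $\rho_1=1+O(t^2)$ and $\rho_2=t+O(t^3)$ uniformly in $x$. So for small real $t\neq0$, $\xi'(t)=\rho^2$ belongs to $L^q$ if and only if $u_0'\in L^{2q}$. The space $X^{1,p}$ is thus the right one.
\end{Remark}

\begin{Remark}\label{RemSmooth}
The constant $\kappa_1$ cannot be replaced by some $\kappa>\kappa_1$ for $C^\infty$ data. Otherwise, approximate an antisymmetric pair $u_0$ in $H^1$ by smooth data, with flows $\xi_n$. The corresponding operators $T_{0,x}(t)$ converge in norm, locally uniformly in $t$. By \eqref{F1}, \eqref{Refl} and Step 4, $e^{\pm\xi_n(\cdot,x)}$ converges to $e^{\pm\xi(\cdot,x)}$ locally uniformly outside a discrete set. By the maximum principle both limits would be holomorphic in $\Sigma_{\kappa/\sqrt E}$, in contradiction with Step 3.
\end{Remark}

\section{Proof of Theorem \ref{Thl}}\label{SecHigh}

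It remains to treat the case $l\geq2$, which we assume from now on.

\subsection{Preliminary material}

\noindent{\bf Rewriting the equation.} We first give a form of $C(u)$ which makes sense in $H^l$.

\begin{Lemma}\label{LemC}
There are real constants $c_{nij}$ such that, for smooth $u$,
\[
C(u)=\sum c_{nij}\,\partial_x^n\big(u^{(i)}u^{(j)}\big),
\]
where the sum runs over $0\leq n,i,j\leq l$ with $n+i+j\leq2l+1$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{LemC}]
For a real test function $\varphi$ we have
\[
\int_\T C(u)\varphi=\langle uu',\varphi\rangle_{H^l}+\langle u,u\varphi'\rangle_{H^l}-\langle u,u'\varphi\rangle_{H^l}.
\]
We expand by Leibniz's rule. Every term carries at most $2l+1$ derivatives. The terms containing a derivative of order larger than $l$ add up to
\[
\int_\T\Big(u\,\big(u^{(l)}\varphi^{(l)}\big)'-u^{(l)}u^{(l+1)}\varphi\Big)=\int_\T\Big(-u'u^{(l)}\varphi^{(l)}+\frac12\big(u^{(l)}\big)^2\varphi'\Big),
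\]
which has the required form too.
\end{proof}

\noindent{\bf The Lagrangian vector field.} Let $\xi\in\Id+H^l(\T)$ and $v\in H^l(\T)$ be complex valued, and assume that the continuous function $\xi'$ does not vanish. We set
\[
\partial_\xi:=\frac1{\xi'}\,\partial_x,\qquad v_i:=\partial_\xi^iv,\qquad g_n:=\sum_{i,j}c_{nij}\,v_iv_j\in L^1(\T),\qquad F(\xi,v):=\sum_{n=0}^lI_n(\xi'g_n).
\]
If $\eta\in\Id+H^l(\T)$ is real and $\eta'>0$, then composition with $\eta$ is a linear automorphism of $H^l(\T)$, and $\eta^{-1}\in\Id+H^l(\T)$; see \cite[Section 2]{KLT}. A change of variables gives
\begin{equation}\label{inv}
F(\xi\circ\eta,v\circ\eta)=F(\xi,v)\circ\eta .
\end{equation}
By Lemma \ref{LemC} and \eqref{dI}, $F(\Id,u)=A^{-1}C(u)$. The Lagrangian form of \eqref{CHl}, with $v=u\circ\xi$, is therefore
\begin{equation}\label{ODE}
\dot\xi=v,\qquad\dot v=F(\xi,v),\qquad(\xi,v)|_{t=0}=(\Id,u_0).
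\end{equation}

\begin{Lemma}\label{LemTame}
Let $k\geq l$ and $2\leq p\leq\infty$. Let $X:=W^{k,p}(\T)$, and let $Y:=H^l(\T)$ if $k=l$, $Y:=W^{k-1,\infty}(\T)$ if $k>l$. Then $F$ is holomorphic, with values in $X$, on the open set of $(\xi-\Id,v)\in X^2$ such that $\xi'$ does not vanish. Moreover
\begin{equation}\label{tame}
\|F(\xi,v)\|_X\leq C_B\big(1+\|\xi-\Id\|_X+\|v\|_X\big)
\end{equation}
whenever $\|\xi-\Id\|_Y+\|v\|_Y+\|1/\xi'\|_{L^\infty}\leq B$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{LemTame}]
Iterating \eqref{dI}, we get for $1\leq q\leq k$
\[
\partial_\xi^qI_n(\xi'g_n)=I_{n+q}(\xi'g_n)+\sum_{e=0}^{q-1}\epsilon_{n+q-1-e}\,\partial_\xi^eg_n .
\]
Only the indices $e\leq n+q-2l$ contribute, since $\epsilon_0=\dots=\epsilon_{2l-2}=0$. For such $e$, the function $\partial_\xi^eg_n$ is a combination of products $v_iv_j$ with
\[
i,j\leq l+e\leq q,\qquad i+j\leq2l+1-n+e\leq q+1 .
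\]
Thus $v_k$ occurs only when $q=k$, and then it is multiplied by $v_0$ or $v_1$. As $k\geq2$, the function $v_k$ is affine in $(\xi^{(k)},v^{(k)})$, and its coefficients are polynomials in $1/\xi'$ and in lower order derivatives. Finally
\[
\partial_x^kF=\xi^{(k)}\,\partial_\xi F+\sum_{q=2}^kB_q\,\partial_\xi^qF,
\]
where the $B_q$ are polynomials in $\xi',\dots,\xi^{(k-1)}$. Altogether,
\[
\partial_x^kF=F_1\,\xi^{(k)}+F_2\,v^{(k)}+F_3,
\]
where $F_1,F_2,F_3$ are polynomials in $1/\xi'$, in $\xi',\dots,\xi^{(k-1)}$, in $v,\dots,v^{(k-1)}$ and in the integrals $I_{n+q}(\xi'g_n)$. Each of these quantities, as well as $F$ itself, is a holomorphic function of $(\xi-\Id,v)\in Y^2$ with values in $L^\infty$, bounded in terms of $B$. The lemma follows.
\end{proof}

\subsection{Core of the proof}

\noindent{\bf 1. A disc of analyticity.} By Lemma \ref{LemTame}, \eqref{ODE} is a holomorphic differential equation in $H^l\times H^l$, and $(\Id,0)$ is an equilibrium. By (F) there is $\kappa_l>0$ such that, if $\|u_0\|_{H^l}\leq\kappa_l$, the solution is holomorphic for $|t|<1$ and satisfies $\|\xi'-1\|_{L^\infty}\leq1/2$ and $\|v\|_{L^\infty}\leq1$. Since $F$ is quadratic in $v$, the pair $(\xi(\lambda t),\lambda v(\lambda t))$ is the solution with datum $\lambda u_0$. Hence for any $u_0\in H^l(\T)$ the solution is holomorphic in the disc $|t|<h=\kappa_l/\|u_0\|_{H^l}$, where it satisfies
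\begin{equation}\label{disc}
\|\xi'-1\|_{L^\infty}\leq1/2,\qquad\|v\|_{L^\infty}\leq1/h .
\end{equation}

\step{2. Propagation of regularity.} We claim that if $u_0\in W^{k,p}$ and the $H^l$ solution exists along a complex segment $[0,t]$, then the $W^{k,p}$ solution exists along this segment too.

We argue by induction on $k\geq l$, for all $p$ at once, with the notations of Lemma \ref{LemTame}. The solution exists in $Y^2$ along $[0,t]$: this is the assumption if $k=l$, and the induction hypothesis if $k>l$. Thus \eqref{tame} applies with a fixed $B$ as long as the solution exists in $X^2$. By Gronwall's lemma, the solution and its time derivative remain bounded in $X^2$. So the solution has a limit in $X^2$ at the end of its interval of existence, and $\xi'$ does not vanish there. It can therefore be continued, which proves the claim.

\step{3. Conservation of energy.} For real $t$ with $|t|<h$, let $u(t):=v(t)\circ\xi(t)^{-1}$. Then
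\[
\|u(t)\|_{H^l}^2=\sum_{j=0}^l\int_\T v_j^2\,\xi'\,dx ,
\]
and by (F) the right hand side depends continuously on $u_0\in H^l$. If $u_0$ is smooth, then by Step 2 the function $u$ is a smooth solution of \eqref{CHl}. In that case $m:=Au$ satisfies $\dot m+um'+2u'm=0$, so that
\[
\frac d{dt}\|u\|_{H^l}^2=2\int_\T u\dot m=-2\int_\T(u^2m)'=0 .
\]
By density, $\|u(t)\|_{H^l}=\|u_0\|_{H^l}$ for every $u_0\in H^l$.

\step{4. From discs to the strip.} Assume that the solution has reached a real time $s$, with $\|u(s)\|_{H^l}=\|u_0\|_{H^l}$. Let $(\tilde\xi,\tilde v)$ be the solution of \eqref{ODE} with datum $u(s)$. By \eqref{inv},
\[
t\mapsto\big(\tilde\xi(t-s)\circ\xi(s),\ \tilde v(t-s)\circ\xi(s)\big)
\]
continues $(\xi,v)$ holomorphically to the disc $|t-s|<h$. By Step 3 the energy is constant on the real diameter of this disc. Repeating the argument, we reach every real time $s$. Two such discs which meet have a connected intersection containing a real interval, so the continuations agree. They define a holomorphic solution of \eqref{ODE} on $\Sigma_h$, with values in $H^l\times H^l$.

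By \eqref{disc} we have $|v|\leq1/h$ in the whole strip, and Cauchy's estimates give \eqref{Cauchy}. If $u_0\in W^{k,p}$, Step 2 applies to every segment $[0,t]\subset\Sigma_h$. By (F), $\xi(t)-\Id$ is then an analytic function of $(t,u_0)$, holomorphic in $t$, with values in $W^{k,p}$. Theorem \ref{Thl} and Corollary \ref{Cor} are proved. \qed

\medskip
Note that this flow is the classical one for smooth data and is continuous with respect to $u_0\in H^l$, which characterizes it. For $u_0\in W^{2l-1,\infty}$ it extends the flow of \cite{GS}, which also solves \eqref{ODE}.

\section{A concluding remark}\label{SecConcl}

One may wonder whether part (iii) of Theorem \ref{Th1} holds for the higher-order equations. It already fails for a single solitary wave.

\begin{Proposition}\label{PropNo}
Let $l\geq2$, and let $u_0=G\in W^{2l-1,\infty}(\T)$ be the periodic Green function of $A$. For every $x\in(0,1)$, the function $\partial_t\xi(\cdot,x)$ has no meromorphic extension to $\C$.
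\end{Proposition}

\begin{proof}[Proof of Proposition \ref{PropNo}]
The function $G$ is even and belongs to $C^l\cap H^{l+1}$. Let $c:=G(0)$ and $u(t,x):=G(x-ct)$. Then $m=Au$ is the Dirac mass at $ct$, and $\dot m+(um)'+u'm=0$ because $G'(0)=0$. Lemma \ref{LemC} extends to $H^{l+1}$ by density, so the flow of $u$ is the solution of \eqref{ODE}.

The function $y(t):=\xi(t,x)-ct$ stays in $(0,1)$ and solves
\begin{equation}\label{y}
\dot y=K(y)-K(0).
\end{equation}
It is not constant: the Fourier coefficients of $G$ are positive, so $G(x)<G(0)$.

Assume that $\dot y$ is meromorphic in $\C$. Then so is $K(y)$. Differentiating and dividing by $\dot y$, we see that all the functions $K^{(n)}(y)$ are meromorphic. By \eqref{K} and the invertibility of Vandermonde matrices, $e^{\mu y}$ is meromorphic for each root $\mu$ of $\mathsf A$. So $\mu\dot y$ is the logarithmic derivative of a meromorphic function. Any pole of $\dot y$ is therefore simple, and its residue $\varrho\neq0$ satisfies $\mu\varrho\in\Z$ for all $\mu$. This is impossible, since the $2l\geq4$ roots are distinct points of the unit circle.

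Hence $y$ is entire, and \eqref{y} holds in $\C$. By uniqueness for \eqref{y}, the function $y$ omits the two equilibria $0$ and $1$. This contradicts Picard's theorem.
\end{proof}

In particular the flow issued from $G$ is not entire in time, so the best constant $\kappa_l$ in Theorem \ref{Thl} is finite for every $l$. Its value for $l\geq2$ remains open: the argument of Section \ref{SecOne} relies on the Lax equation, for which we know no substitute in that case.

\section*{Appendix. Proof of Proposition \ref{PropLag}}

The vector field of \eqref{Sys} is holomorphic on $\mathcal E^{1,2}$, bounded on bounded sets, and real on real data. So there is a unique maximal real solution. Let $e_1:=\xi'-\rho^2$ and $e_2:=v'-2\rho\sigma$. Using $Q'=\xi'P-g$ we find
\[
\dot e_1=e_2,\qquad\dot e_2=-Pe_1\qquad\text{in }L^1(\T).
\]
Both functions vanish at $t=0$, hence for all $t$. With \eqref{dI} this proves \eqref{Constr}.

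The energy density $\mathfrak e:=v^2\rho^2+4\sigma^2$ then satisfies
\[
\dot{\mathfrak e}=-2vQ\rho^2+(6v^2-4P)\rho\sigma=(v^3-2Pv)',
\]
so that $\int_\T\mathfrak e=E$. Also $\int_\T\rho^2=\int_\T\xi'=1$. It follows that
\[
\|\sigma\|_{L^2}\leq\tfrac12\sqrt E,\qquad\min|v|\leq\sqrt E,\qquad\|v'\|_{L^1}\leq\sqrt E .
\]
The solution is thus bounded in $\mathcal E^{1,2}$ on bounded time intervals, and it is global.

Finally, $\xi$ is nondecreasing in $x$, so that
\[
P(x)=\frac14\int_\R e^{-|\xi(x)-\xi(y)|}\,(v^2\xi'+\mathfrak e)(y)\,dy ,
\]
and $Q$ is given by the same integral with the additional factor $-\operatorname{sign}(x-y)$. Hence $(\xi,v,\mathfrak e)$ solves the Lagrangian system which defines periodic conservative solutions in \cite{HR} and \cite[Section 2]{GHR}, with datum $(\Id,u_0,u_0^2+(u_0')^2)$. That system is invariant under relabeling. Lipschitz labels, as required in those papers, are obtained by composing with the inverse of
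\[
x\mapsto\frac1{1+E}\int_0^x\big(1+u_0^2+(u_0')^2\big)\,dy ,
\]
and this changes neither $u$ nor the trajectories. \qed

\end{document}
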